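\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\smallskip}
\newcommand{\num}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }
\newcommand{\rem}{\par\medskip\noindent{\it Remark.}\ }

\title{Exponents of a smoothing of a\\ complete intersection singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small {\it Key words:} exponents, complete intersection, mixed Hodge structure, Frobenius, Eulerian polynomials. {\it Subject classification:} 32S35, 32S30, 13A35.}

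\bigskip\noindent
Let $f:(X,0)\to(\C,0)$ be a smoothing of an isolated complete intersection singularity $X_0=f^{-1}(0)$. Put $n=\dim X$, and let $r$ be the codimension of $X_0$ in a minimal embedding. Following Steenbrink [24] and Ebeling--Steenbrink [8], one attaches to $f$ its {\it exponents} $\alpha_1,\dots,\alpha_\mu\in[0,n]$, where $\mu$ is the sum of the Milnor numbers of $X$ and $X_0$. They are symmetric about $n/2$, and we ask how widely they can be spread.

This question has been studied mainly for smooth $X$. K.~Saito [20] found a continuous limit distribution and asked to what extent it bounds the actual ones, see also [1]. Hertling [12] conjectured that the variance is at most $(\alpha_\mu-\alpha_1)/12$. This was proved for irreducible plane curves by M.~Saito [23] and for all plane curves by Br\'elivet [3], but it is false in four variables [2]. For the first step of the Hodge filtration the question is Durfee's, and for hypersurfaces it is treated by Liu, Yau and Zhang [15]. In higher codimension Kerner and N\'emethi [14] showed that Durfee's constant must be changed. They conjectured a corrected bound for the geometric genus and verified it in the homogeneous case.

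In this paper we determine, for every dimension and every codimension, the best upper bound for the spectrum $\chi_f(t)=\sum_it^{\alpha_i}$ divided by $\mu$. We prove
$$
\frac1\mu\,\chi_f(t)\le P_{n,r}(t)\le\Bigl(\frac{1+t}2\Bigr)^n\qquad(t>0),
$$
where $P_{n,r}$ is an explicit average of products of Eulerian polynomials, cf.\ Theorem (1.5). It is the limit of the left hand side for cones over complete intersections of $r$ hypersurfaces of the same large degree. So these cones are extremal among all smoothings, and the binomial distribution is extremal if the codimension is free. The inequality comes from a finer one, with one asymptotically sharp estimate for each step of the Hodge filtration. No assumption of homogeneity or nondegeneracy is made.

As an application we get the bound
$$
\frac1\mu\sum_i\Bigl(\alpha_i-\frac n2\Bigr)^2\le\frac n{12}+\frac{nr}{6(n+r-1)}\le\frac n4
$$
for the variance, which is optimal for each $(n,r)$, and a Gaussian bound for the tails which does not depend on the embedding dimension. See (5.1) and (5.2). We do not settle K.~Saito's problem on dominating values or the exact conjecture of [14], see (5.3).

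For the proof we bound the Hodge numbers by the lengths of certain submodules of a local cohomology module, and pull these back by Frobenius modulo a large prime. This estimates them by integrals of one convex function over staircase regions of $\R^r$, and the Milnor number controls the integral of the same function over a simplex. An elementary lemma compares the two. The use of Frobenius and of derivatives of high order to bound the geometric genus of a hypersurface appears in [15], where an earlier argument of Du is also described. To reach the other steps of the Hodge filtration we divide a lifting of Frobenius by powers of $p$, an idea of Mazur [16] and Deligne--Illusie [7]. The comparison of filtrations in (2.4) is in the spirit of [10], [17].

\sect{1. Exponents}

\num{1.1.}
Let $(X,0)$ be a complete intersection of dimension $n\ge2$ which is smooth outside $0$. Let $f:(X,0)\to(\C,0)$ be a function such that $X_0=f^{-1}(0)$ has dimension $n-1$ and has an isolated singularity at $0$. Let $N-1$ be the embedding dimension of $X_0$, and put $r=N-n\ge1$. Then we may assume
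$$
X=\{g_1=\dots=g_r=0\}\subset(\C^N,0),\qquad f=x_N|_X .
$$
Let $H_f$ be the $(n-1)$-th cohomology of the Milnor fiber of $f$, and $H_X$ the $n$-th cohomology of the Milnor fiber of a smoothing of $X$. They carry mixed Hodge structures [24], [25], and the dimensions of the $\Gr_F^qH_X$ do not depend on the smoothing, cf.\ (2.1). We write $H_{f,\rho}$, $0<\rho\le1$, for the generalized eigenspace of the monodromy with eigenvalue $\exp(-2\pi i\rho)$, and put
$$
h_X(t)=\sum_q\dim\Gr_F^qH_X\ t^{n-q},\qquad \mu=\dim H_X+\dim H_f .
$$
By the formula of L\^e and Greuel [11],
$$
\mu=\dim\cO_{X,0}\big/\bigl(r\times r\text{ minors of }(\partial_ig_l)_{1\le i<N,\ 1\le l\le r}\bigr).
\leqno(1.1.1)
$$

\num{1.2. Definition} (cf.\ [8]).
The {\it exponents} $\alpha_1\le\dots\le\alpha_\mu$ of $f$ consist of
\begin{align*}
n-q-1+\rho&\quad\text{with multiplicity }\dim\Gr_F^qH_{f,\rho},\\
n-q&\quad\text{with multiplicity }\dim\Gr_F^qH_X .
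\end{align*}
For smooth $X$ these are the usual exponents. Writing $\alpha=[\alpha]+\{\alpha\}$ for the integral and fractional parts, we put
$$
\chi_f(t)=\sum_it^{\alpha_i},\qquad
\tilde\chi_f(t)=\sum_i\bigl((1-\{\alpha_i\})\,t^{[\alpha_i]}+\{\alpha_i\}\,t^{[\alpha_i]+1}\bigr).
$$
Then $\tilde\chi_f$ is a polynomial, and $\chi_f(t)\le\tilde\chi_f(t)$ for $t>0$ because $t^\alpha$ is convex in $\alpha$.

\rem
We have
$$
\chi_f(t)=t^n\chi_f(t^{-1}).
\leqno(1.2.1)
$$
Indeed, the nearby cycles of a smoothing of $X$ form a mixed Hodge module $M$ with dual $M(n)$. It contains $\Q^H_X[n]$, and the quotient is $H_X$ placed at $0$. So $\varphi_fM$ is an extension of $H_X$ by $H_f$. By the duality for vanishing cycles [22, 2.6], $\Gr_F^q$ is dual to $\Gr_F^{n-q}$ for $\rho=1$, and $\Gr_F^q$ for $\rho<1$ is dual to $\Gr_F^{n-1-q}$ for $1-\rho$.

\num{1.3. Definition.}
The Eulerian polynomials $A_j(t)$, $j\ge1$, are given by
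$$
\sum_{k\ge0}(k+1)^jt^k=\frac{A_j(t)}{(1-t)^{j+1}} .
$$
It is classical that $A_{j+1}$ is palindromic of degree $j$, that its roots are real and negative, and that $A_{j+1}(1)=(j+1)!$, see [5], [18]. We define
$$
P_{n,r}(t)=\binom{N-1}n^{-1}\sum_{\substack{j_1+\dots+j_r=n\\ j_l\ge0}}\ \prod_{l=1}^r\frac{A_{j_l+1}(t)}{(j_l+1)!}.
\leqno(1.3.1)
$$
It is palindromic of degree $n$, and $P_{n,r}(1)=1$. For example
$$
P_{2,r}(t)=\frac{(3r+1)(1+t^2)+(6r+10)t}{12(r+1)} .
$$

For $u\in\R_{\ge0}^r$ put $|u|=\sum_lu_l$, and consider the staircase regions
$$
S_k=\{u\in\R^r_{\ge0}:[u_1]+\dots+[u_r]\le k\}.
$$
We have $\int_0^\infty(u^j/j!)\,t^{[u]}du=A_{j+1}(t)/\bigl((j+1)!\,(1-t)^{j+1}\bigr)$. So the multinomial expansion of $|u|^n$ gives
$$
\frac{P_{n,r}(t)}{(1-t)^{N+1}}=\frac{(r-1)!}{(N-1)!}\sum_{k\ge0}t^k\int_{S_k}|u|^n\,du .
\leqno(1.3.2)
$$

\num{1.4.}{\it Example} (homogeneous case).
Let $g_1,\dots,g_r$ be general forms of degree $d$. Then
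$$
\lim_{d\to\infty}\chi_f(t)/\mu=\lim_{d\to\infty}h_X(t)/\mu=P_{n,r}(t).
\leqno(1.4.1)
$$
In fact, $\dim H_f$ and the Betti numbers of the closure of $X$ in $\PP^N$ are $O(d^{N-1})$. So $(-1)^nh_X(t)$ agrees up to $O(d^{N-1})$ with $\sum_q\chi(\Omega^q)(-t)^q$ for a smooth complete intersection of the same type in $\PP^N$. By [13] this is the coefficient of $x^N$ in
$$
\frac1{1-t}\Bigl(\frac{x(1-te^{-x})}{1-e^{-x}}\Bigr)^{N+1}\Bigl(\frac{1-e^{-dx}}{1-te^{-dx}}\Bigr)^r .
$$
Since
$$
\frac{1-e^{-x}}{1-te^{-x}}=-\sum_{j\ge1}\frac{A_j(t)}{j!}\Bigl(\frac x{t-1}\Bigr)^j,
$$
its leading term in $d$ is $(-1)^n\binom{N-1}nP_{n,r}(t)\,d^N$.

\medskip
For two power series we write $\sum a_kt^k\preceq\sum b_kt^k$ if $a_k\le b_k$ for all $k$.

\num{1.5. Theorem.}
{\it For any $f$ as in $(1.1)$ we have
$$
\frac{\tilde\chi_f(t)}{(1-t)^{N+1}}\preceq\mu\,\frac{P_{n,r}(t)}{(1-t)^{N+1}},
\leqno(1.5.1)
$$
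and
$$
\chi_f(t)\le\mu\,P_{n,r}(t)\le\mu\Bigl(\frac{1+t}2\Bigr)^n\quad\text{for all }t>0.
\leqno(1.5.2)
$$}

\rem
By (1.4), $P_{n,r}(t)$ is the supremum of $\chi_f(t)/\mu$ for fixed $n,r$. As $r\to\infty$, the proportion of the terms of (1.3.1) with all $j_l\le1$ tends to $1$. So $((1+t)/2)^n$ is the supremum for fixed $n$.

\medskip
We will deduce (1.5) by base change from the following assertion on Hodge numbers. It applies to any isolated complete intersection singularity $X$ of dimension at least $2$, with $f$ a general linear form.

\num{1.6. Theorem.}
{\it With the notation of $(1.1)$, we have for every $k\ge0$
$$
\sum_{i=0}^k\binom{N+k-i}{N}\dim\Gr_F^{n-i}H_X\le\mu\,\frac{(r-1)!}{(N-1)!}\int_{S_k}|u|^n\,du .
$$
Equivalently, $h_X(t)/(1-t)^{N+1}\preceq\mu P_{n,r}(t)/(1-t)^{N+1}$.}

\sect{2. Hodge numbers and local cohomology}

\num{2.1.}{\it Projective models.}
By (1.1.1) and Tougeron's implicit function theorem [26] in the variables $x_1,\dots,x_{N-1}$, the pair $(X,f)$ is determined up to isomorphism by a finite jet of $g$. So we may replace the $g_l$ by general forms of bidegree $(d,d)$ on $P=\PP^{N-1}\times\PP^1$ having these jets at $0$, where $d\gg0$ and $x_N$ is the coordinate of $\PP^1$. Let $\bar X\subset P$ be their zero locus. By Bertini's theorem, $\bar X$ and its fibers over $0,\infty\in\PP^1$ are smooth outside the point $0$. Let $\bar X'$ be defined by general forms of the same bidegree.

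For a variety $W$ put
$$
\epsilon(W)=\sum_{i,q}(-1)^i\dim\Gr_F^qH_c^i(W)\ t^{n-q}.
$$
This is additive for stratifications. The limit mixed Hodge structure of a degeneration has the same $\dim\Gr_F^q$ as a smooth fiber. So the exact sequence of vanishing cycles gives
$$
\epsilon(\bar X')-\epsilon(\bar X)=(-1)^nh_X(t).
\leqno(2.1.1)
$$
This holds for any smoothing of $(X,0)$, because the forms of bidegree $(d,d)$ induce a versal deformation of $(X,0)$ for large $d$.

Let $X_m$, $\bar X_m$, $\bar X'_m$ be obtained by substituting $w^m$ for $x_N$. Then $\bar X'_m$ is smooth, and $\bar X_m$ is smooth outside $0$, so that (2.1.1) holds for them too. The pair $(X_m,w)$ satisfies (1.1) with the same $X_0$, $n$ and $r$. The following formula is of Thom--Sebastiani type, and is well known for smooth $X$.

\num{2.2. Proposition.}
{\it Put $h_\rho=\sum_q\dim\Gr_F^qH_{f,\rho}\,t^{n-q}$. If all $m\alpha_i$ are integers, then
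$$
h_{X_m}(t)+\sum_\rho h_\rho=m\,\tilde\chi_f(t).
$$
In particular the number $\mu$ of the pair $(X_m,w)$ is $m\mu$.}

\pf
Let $U\subset\C^*$ be a nonempty Zariski open set over which $\bar f:\bar X\to\PP^1$ is smooth, and write $z=x_N$. For $\beta=0,\frac1m,\dots,\frac{m-1}m$ let $L_\beta$ be the local system of the connection $\cO_Uz^\beta$. The fibers of $\bar f$ over $\C^*\setminus U$ occur $m$ times in $\bar X_m$, and those over $0,\infty$ occur once. The contribution of the remaining part to $\epsilon(\bar X_m)$ is the alternating sum of the contributions of the $H_c^\bullet(U,R^i\bar f_*\C\otimes L_\beta)$.

Fix $i$, and let $\mathcal V_\beta$ be the Deligne extension of $R^i\bar f_*\C\otimes L_\beta$ to $\PP^1$ whose residues have eigenvalues in $(0,1]$. By [27], [22], the $\Gr_F^q$ of the above cohomology is the hypercohomology of
$$
\Gr_F^q\mathcal V_\beta\to\Gr_F^{q-1}\mathcal V_\beta\otimes\Omega^1_{\PP^1}(\log(\PP^1\setminus U)).
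$$
Hence an increase of $\deg\Gr_F^q\mathcal V_\beta$ by one changes the contribution by $(1-t^{-1})t^{n-q}$. After division by $z^\beta$, the sheaves $\mathcal V_\beta$ and $\mathcal V_0$ agree outside $0$, since the monodromy of $R^i\bar f_*\C$ at $\infty$ is trivial. At $0$ the residues in $(0,1]$ are replaced by those in $(-\beta,1-\beta]$. So $\deg\Gr_F^q\mathcal V_\beta-\deg\Gr_F^q\mathcal V_0$ is the dimension of $\Gr_F^q$ of the part with $1-\beta<\rho\le1$ of the limit mixed Hodge structure at $0$. For given $\rho$ there are $m\rho-1$ such $\beta$.

Let $\epsilon_\rho$ be defined like $\epsilon$ from the $\rho$-part of the limit cohomology, and put $\epsilon_*=\sum_\rho\epsilon_\rho$, which is $\epsilon$ of a smooth fiber. We get
$$
\epsilon(\bar X_m)=m\,\epsilon(\bar X)-(m-1)\bigl(\epsilon(\bar f^{-1}(0))+\epsilon_*\bigr)+(1-t^{-1})\sum_\rho(m\rho-1)\epsilon_\rho ,
$$
and in the same way
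$$
\epsilon(\bar X'_m)=m\,\epsilon(\bar X')-2(m-1)\epsilon_*+(1-t^{-1})(m-1)\epsilon_* .
$$
By the exact sequence of vanishing cycles for $\bar f$, we have $\epsilon_\rho=(-1)^{n-1}h_\rho$ for $\rho<1$, and $\epsilon_*-\epsilon(\bar f^{-1}(0))=(-1)^{n-1}\sum_\rho h_\rho$. Subtracting and using (2.1.1), we obtain
$$
h_{X_m}+\sum_\rho h_\rho=m\Bigl(h_X+\sum_\rho\bigl(\rho+(1-\rho)t^{-1}\bigr)h_\rho\Bigr)=m\,\tilde\chi_f .
$$
The last assertion is the case $t=1$.

\num{2.3.}
From now on $X$ denotes the affine variety $\bar X\cap\C^N$. Put
$$
R=\C[x_1,\dots,x_N],\quad I=(g_1,\dots,g_r),\quad\fm=(x_1,\dots,x_N),\quad\cO=(R/I)_\fm ,
$$
and $X^*=X\setminus\{0\}$. Since $n\ge2$ and $\cO$ is Gorenstein,
$$
E:=H^n_\fm(R/I)=H^{n-1}(X^*,\cO_X)
$$
is the injective hull of the residue field of $\cO$. Let $s_l$ be the class of $g_l$ in $I/I^2$. Then $H^{n-1}(X^*,\Sym^j(I/I^2))$ is the part $E[s]_j$ of degree $j$ of $E[s_1,\dots,s_r]$.

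Take a projective resolution $\pi:Y\to X$ which is an isomorphism over $X^*$, and a closed embedding $Y\subset Z=\C^N\times\PP^{N'}$ over $\C^N$. Let $\cN_Y^\vee$ be the conormal bundle of $Y$ in $Z$. We have a natural map $\pi^*(I/I^2)\to\cN_Y^\vee$. We define
$$
K_j\subset E[s]_j
$$
to be the submodule of the classes whose image in $H^{n-1}(X^*,\Sym^j\cN_Y^\vee)$ is the restriction of a class on $Y$. In particular $K_0$ is the image of $H^{n-1}(Y,\cO_Y)$.

The vector field $\partial_i$ on $Z$ defines a linear map $\cN_Y^\vee\to\cO_Y$, hence a derivation of $\Sym\cN_Y^\vee$ of degree $-1$. On $\Sym(I/I^2)$ it is $\theta_i=\sum_l(\partial_ig_l)\,\partial/\partial s_l$. Therefore
$$
\theta_iK_j\subset K_{j-1}.
\leqno(2.3.1)
$$

\num{2.4. Proposition.}
{\it We have $h_X(t)/(1-t)^N\preceq\sum_j\dim K_j\,t^j$.}

\pf
Put $\Omega=\Omega^1_{Z/\C^N}|_Y$. The map $\cN_Y^\vee\to\Omega$ defines a complex
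$$
\mathcal C_j=[\,\Sym^j\cN_Y^\vee\to\Sym^{j-1}\cN_Y^\vee\otimes\Omega\to\dots\to{\textstyle\bigwedge^j}\Omega\,]
$$
in degrees $0,\dots,j$. On $X^*$ the map is surjective with kernel $I/I^2$, so $\mathcal C_j$ is a resolution of $\Sym^j(I/I^2)$ there. Using the projection of $\mathcal C_j$ to its term of degree $0$, we see that $K_j$ contains the image of $\mathbb H^{n-1}(Y,\mathcal C_j)$ in $E[s]_j$. This image is the kernel of the connecting map
$$
E[s]_j\to\mathbb H^n_{\pi^{-1}(0)}(Y,\mathcal C_j).
$$
By local duality and the duality for $\pi$, this map is the Matlis dual of the restriction
$$
\mathbb H^0(Y,\mathcal C_j^\vee\otimes\omega_Y)\to H^0(X^*,\omega_X\otimes\Sym^j\cN_X)=H^0(X,\omega_X\otimes\Sym^j\cN_X),
\leqno(2.4.1)
$$
where $\cN_X$ is the normal bundle. So $\dim K_j$ is at least the length of the cokernel of (2.4.1).

The complexes $[\Omega^\vee\to\cN_Y]$ and $[T_Y\to\pi^*T_{\C^N}]$ are both quasi-isomorphic to $[T_Y\oplus\Omega^\vee\to T_Z|_Y]$. Taking symmetric powers, we can replace $\mathcal C_j^\vee\otimes\omega_Y$ by the complex with terms
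$$
\omega_Y\otimes{\textstyle\bigwedge^a}T_Y\otimes\pi^*\Sym^{j-a}T_{\C^N}\quad\text{in degree }-a .
$$
This is $\Gr_j^F$ of the complex which defines the direct image $\pi_+\omega_Y$ of the filtered right $\mathcal D$-module $\omega_Y$, where we let $F$ start at $0$. Let $(L,F)$ be the filtered right $\mathcal D_P$-module underlying the intersection complex of $\bar X$, with the same normalization. By the strictness and the decomposition theorem [21], the source of (2.4.1) is the direct sum of the sections of $\Gr_j^FL$ over $\C^N$ and of a module supported at $0$. So (2.4.1) has the same cokernel as the natural map
$$
\Gr_j^FL\to\omega_{\bar X}\otimes\Sym^j\cN_{\bar X},
$$
which is an isomorphism outside $0$. Let $d_j$ be the length of the cokernel minus that of the kernel. Then $\dim K_j\ge d_j$.

We calculate the $d_j$ using the graded pieces of the de Rham complex. By [21], the sum
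$$
\sum_a(-1)^a\chi\bigl(P,\Gr^F_{j-a}L\otimes{\textstyle\bigwedge^a}T_P\bigr)
$$
is the coefficient of $t^j$ in $(-1)^nI\epsilon(\bar X)$, where $I\epsilon$ is defined like $\epsilon$ by intersection cohomology. If we replace $\Gr^F_\bullet L$ by $\omega_{\bar X}\otimes\Sym^\bullet\cN_{\bar X}$, the sum is invariant by deformation of $\bar X$ in $P$. So it becomes the coefficient of $t^j$ in $(-1)^n\epsilon(\bar X')$. Hence
$$
(1-t)^N\sum_jd_jt^j=(-1)^n\bigl(\epsilon(\bar X')-I\epsilon(\bar X)\bigr)=h_X(t)+(-1)^n\bigl(\epsilon(\bar X)-I\epsilon(\bar X)\bigr).
$$
Since $\bar X$ is a local complete intersection, $\Q^H_{\bar X}[n]$ is a mixed Hodge module. It surjects onto the intersection complex [22, 4.5], and the kernel is supported at $0$. So the last term has nonnegative coefficients, and the assertion follows.

\sect{3. Reduction modulo $p$}

\num{3.1.}
In the polynomial ring $\cO[\lambda]=\cO[\lambda_1,\dots,\lambda_r]$ put
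$$
\xi_i=\sum_l(\partial_ig_l)\lambda_l,\qquad\mathcal R=\cO[\xi_1,\dots,\xi_{N-1}]=\bigoplus_j\mathcal R_j .
$$
By the theorem of Buchsbaum and Rim [4] for an $r\times(n+r-1)$ matrix over a Cohen--Macaulay local ring of dimension $n$, together with (1.1.1), we have
$$
\ell(\cO[\lambda]_j/\mathcal R_j)=\mu\,\frac{j^{N-1}}{(N-1)!}+O(j^{N-2}),
\leqno(3.1.1)
$$
where $\ell$ denotes the length.

We order $\N^r$ lexicographically. For $a\in\N^r$ let $\fa_a\subset\cO$ be the ideal of the coefficients of $\lambda^a$ in those elements of $\mathcal R_{|a|}$ which involve no $\lambda^{a'}$ with $a'>a$. Then
$$
\fa_a\fa_b\subset\fa_{a+b},\qquad\sum_{|a|=j}\ell(\cO/\fa_a)=\ell(\cO[\lambda]_j/\mathcal R_j).
\leqno(3.1.2)
$$
Fix $\sigma\ge1$ such that $\fm^\sigma$ annihilates $\cO[\lambda]_1/\mathcal R_1$ and $H^{n-1}(Y,\cO_Y)$. Then $\fa_a\supset\fm^{\sigma|a|}$ and $\fm^\sigma K_0=0$.

The $g_l$ and $Y\subset Z$ are defined over a finitely generated subring $\Lambda\subset\C$, which we may assume to be smooth over $\mathbb Z$. After localizing $\Lambda$, the following holds. The model of $Y$ is smooth over $\Lambda$, and $\pi$ is an isomorphism over $X^*$ and has fibers of dimension less than $n$. The $g_l$ form a regular sequence on each fiber over $\Lambda$, and $\sigma$ has the above two properties on each fiber. (The top direct image $R^{n-1}\pi_*\cO_Y$ commutes with base change.)

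By a {\it reduction} we mean the fiber over a closed point of $\operatorname{Spec}\Lambda$. Its ground field $\Bbbk$ is finite, and its characteristic $p$ can be taken arbitrarily large. Since $\Lambda$ is smooth, the $g_l$ and $Y\subset Z$ have flat liftings to $W_2(\Bbbk)$. The definitions of $E$, $K_j$ and $\fa_a$ make sense for a reduction, and (2.3.1), (3.1.2) remain true.

\num{3.2. Proposition.}
{\it For a reduction of characteristic $p>k$ we have
$$
p^N\sum_{j\le k}\dim K_j\le\sum_{a\in\N^r\cap\,pS_k}\ell(\cO/\fm^\sigma\fa_a).
$$}

\pf
In this proof everything is over $\Bbbk$, and a tilde denotes the lifting. Let $\phi$ be the lifting of Frobenius to $\tilde Z$ which raises the $x_i$ and the homogeneous coordinates of $\PP^{N'}$ to the $p$-th power. For a local function $h$ on $\tilde Z$ write $\phi(h)=h^p+p\,\delta(h)$ with $\delta(h)\in\cO_Z$. If $h$ vanishes on $\tilde Y$, then $\phi(h)|_{\tilde Y}=p\,\delta(h)|_Y$. So $h\mapsto\delta(h)|_Y$ is additive and $p$-linear on the ideal of $\tilde Y$, and it induces a $p$-linear map $\cN_Y^\vee\to\cO_Y$. This extends to a homomorphism of sheaves of rings $\Sym\cN_Y^\vee\to\cO_Y$ which is the $p$-th power in degree $0$.

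Put $\delta_l=\delta(\tilde g_l)\in R$, and let $\mathrm{Fr}$ denote the action of Frobenius on $E$. We apply this homomorphism to the cohomology of $Y$ and of $X^*$. By the definition of $K_j$ we get
$$
\sum_c\kappa_cs^c\in K_j\quad\Longrightarrow\quad\sum_c\delta^c\,\mathrm{Fr}(\kappa_c)\in K_0 ,
\leqno(3.2.1)
$$
where $\delta^c=\prod_l\delta_l^{c_l}$.

Consider the ring $D=(R/(g_1^p,\dots,g_r^p))[s_1,\dots,s_r]$ with the derivations
$$
\nabla_i=\partial_i+x_i^{p-1}\sum_l(\partial_ig_l)^p\,\partial/\partial s_l .
$$
They act on $H^n_\fm(D)$. The Frobenius of $R$ is flat of degree $p^N$. So $H^n_\fm(D)=R\otimes_{\mathrm{Fr},R}E[s]$, and this contains
$$
B=\bigoplus_{j\le k}R\otimes_{\mathrm{Fr},R}K_j,\qquad\dim B=p^N\sum_{j\le k}\dim K_j .
$$
The class $1\otimes\kappa$ is represented by a \v Cech cocycle whose coefficients are $p$-th powers. Hence $\nabla_i(1\otimes\kappa)=x_i^{p-1}\otimes\theta_i\kappa$, and $B$ is stable by the $\nabla_i$ by (2.3.1).

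Put $y_l=\delta_l-s_l$. Differentiating $\phi(\tilde g_l)=\tilde g_l^{\,p}+p\,\delta_l$ and dividing by $p$, we find
$$
\nabla_iy_l=-g_l^{p-1}\partial_ig_l=\frac{g_l^{p-1}}{(p-1)!}\,\partial_ig_l .
$$
An element $a\in\N^r\cap pS_k$ is written uniquely as $a=b+pc$ with $0\le b_l<p$ and $|c|\le k$. We put
$$
g^{[a]}=\prod_l\frac{g_l^{b_l}}{b_l!}\,\frac{y_l^{c_l}}{c_l!}\in D .
$$
Let $\mathbf 1_l$ be the $l$-th unit vector. Since $g_l^p=0$ in $D$, we have
$$
\nabla_ig^{[a]}=\sum_{l:\,a_l>0}(\partial_ig_l)\,g^{[a-\mathbf 1_l]}.
\leqno(3.2.2)
$$

Let $G^j$ be the $R$-submodule of $D$ generated by the $g^{[a]}$ with $a\in pS_k$ and $|a|\ge j$. Then $G^0$ is the part of degree at most $k$ in $s$. Since the $g_l$ form a regular sequence, $G^j/G^{j+1}$ is free over $R/I$, with basis the $g^{[a]}$ such that $|a|=j$. These quotients are Cohen--Macaulay of dimension $n$. So we get a finite filtration $G$ of $H^n_\fm(G^0)\supset B$ with
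$$
\Gr_G^j=\bigoplus_{a\in pS_k,\ |a|=j}E\,g^{[a]} .
$$
The projection to $\Gr^0_G=E$ is given by reducing modulo $I$ and substituting $\delta_l$ for $s_l$. It sends $B$ into $K_0$ by (3.2.1).

Let $\sum_a\eta_ag^{[a]}$ be an element of $\Gr_G^jB$, and put $\eta_a=0$ for $a\notin pS_k$. By (3.2.2), $\nabla_i$ sends $G^j$ to $G^{j-1}$, and acts on the graded pieces as $\xi_i$, if we let $\lambda_l$ act by lowering $a$ to $a-\mathbf 1_l$. Applying a product of $j$ operators $\nabla_i$ and projecting to $\Gr_G^0$, we obtain
$$
\sum_av_a\eta_a\in K_0\quad\text{for every }\sum_av_a\lambda^a\in\mathcal R_j .
$$
If $\eta_{a'}=0$ for all $a'<a$, it follows that $\fa_a\eta_a\subset K_0$, and hence $\fm^\sigma\fa_a\eta_a=0$. Thus $B$ has a filtration indexed by $\N^r\cap pS_k$ whose $a$-th quotient is embedded in the annihilator of $\fm^\sigma\fa_a$ in $E$. This annihilator has length $\ell(\cO/\fm^\sigma\fa_a)$ by Matlis duality, which proves the assertion.

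\num{3.3.}
We return to characteristic zero. Let $e(\fa)$ denote the multiplicity of an $\fm$-primary ideal, and put $e(\cO)=0$. The Minkowski inequality of Teissier and Rees--Sharp [19] states that $e(\fa\fb)^{1/n}\le e(\fa)^{1/n}+e(\fb)^{1/n}$. So by (3.1.2) the limit
$$
\nu(a)=\lim_{q\to\infty}e(\fa_{qa})^{1/n}/q=\inf_q\,e(\fa_{qa})^{1/n}/q
$$
exists, and extends to a subadditive homogeneous function on $\Q^r_{\ge0}$ with $0\le\nu(u)\le\sigma e(\fm)^{1/n}|u|$. Being convex and locally bounded, it extends continuously to $\R^r_{>0}$. We put
$$
\psi(u)=\nu(u)^n/n!\,.
$$
This function is convex, homogeneous of degree $n$, and bounded on bounded sets. For a graded family $(\fb_q)$ of $\fm$-primary ideals in an analytically unramified local ring of dimension $n$, the limits of $n!\,\ell(\cO/\fb_q)/q^n$ and $e(\fb_q)/q^n$ exist and are equal, by Cutkosky [6]. So we have
$$
\lim_{q\to\infty}\ell(\cO/\fa_{qa})/q^n=\psi(a)\quad\text{if }a\in\N^r\text{ and }\psi(a)>0 .
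\leqno(3.3.1)
$$

We will also use the following estimate. There is a constant $C$ such that
$$
\ell(\fb/\fm^i\fb)\le Ci\,(T+i)^{n-1}\quad\text{for any ideal }\fb\supset\fm^T .
\leqno(3.3.2)
$$
It is enough to treat $i=1$. Fix a nonzero divisor $x\in\fm$. Then $\fb/\fm\fb$ lies in the kernel of $x$ on $\cO/\fm\fb$. This kernel has the same length as the cokernel, which is a quotient of $\cO/(x,\fm^{T+1})$. By generic freeness, the same $C$ works for all reductions after localizing $\Lambda$.

\num{3.4. Proposition.}
{\it We have
$$
\int_{|u|\le1}\psi(u)\,du\le\frac\mu{N!},
\leqno(3.4.1)
$$
$$
\sum_{j\le k}\dim K_j\le\int_{S_k}\psi(u)\,du .
\leqno(3.4.2)
$$}

\pf
Let $u\in\R^r_{>0}$ with $\psi(u)>0$, and take a rational $v$ near $u$ with $v_l>u_l$ for all $l$. For an integer $q$ let $q'\ge q$ be the least integer such that $q'v$ is integral, and write $[qu]$ for the vector of integral parts. Then
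$$
\fa_{q'v}\supset\fm^{\sigma|q'v-[qu]|}\,\fa_{[qu]} .
$$
By (3.3.1) and (3.3.2) we get $\liminf_q\ell(\cO/\fa_{[qu]})/q^n\ge\psi(v)-O(|v-u|)$. So this lower limit is at least $\psi(u)$, and this is trivially true also if $\psi(u)=0$. On the other hand, by (3.1.1) and (3.1.2),
$$
q^r\int_{|u|\le1}\ell(\cO/\fa_{[qu]})\,du\le\sum_{|a|\le q}\ell(\cO/\fa_a)=\frac{\mu\,q^N}{N!}+O(q^{N-1}).
$$
So (3.4.1) follows from Fatou's lemma.

To prove (3.4.2), fix a positive integer $M$. The region $S_k$ is the disjoint union of the cubes $v+[0,1/M)^r$, where $v$ runs over the finite set $S_k\cap M^{-1}\N^r$. Choose a multiple $q$ of $M$ such that the ideals $\fb_v=\fa_{qv}$ satisfy
$$
e(\fb_v)\le n!\,q^n\bigl(\psi(v)+1/M\bigr).
$$
Choose also $n_j$ linearly independent elements of $K_j$ for each $j\le k$. After enlarging $\Lambda$, we may assume the following for every reduction:

\smallskip\noindent
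(i) The chosen elements reduce to linearly independent elements of the module $K_j$ of the reduction.

\noindent
(ii) The ideal $\fb_v$ reduces to an ideal which contains $\fm^{\sigma q|v|}$, is contained in the ideal $\fa_{qv}$ of the reduction, and has the same Hilbert--Samuel function as $\fb_v$.

\smallskip\noindent
Indeed, the membership in $K_j$ is expressed by finitely many \v Cech cochains, and that in $\fa_{qv}$ by finitely many elements of $\mathcal R$. The linear independence can be tested in the quotient of $\cO$ by one system of parameters, since such a quotient injects into $E$. The Hilbert--Samuel function is preserved by generic freeness for the associated graded ring. The constants $\sigma$ and $C$ are not affected by enlarging $\Lambda$.

Take a reduction of large characteristic $p$, and $a\in\N^r$ such that $a/p$ lies in the cube of $v$. Then $a'=a-[p/q]qv$ belongs to $\N^r$, and $|a'|\le rp/M+q|v|$. We have
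$$
\fm^\sigma\fa_a\supset\fm^{\sigma(1+|a'|)}\,\fb_v^{[p/q]},\qquad\fb_v^{[p/q]}\supset\fm^{\sigma(k+r)p}.
$$
So (ii) and (3.3.2) give
$$
\ell(\cO/\fm^\sigma\fa_a)\le p^n\bigl(\psi(v)+C'/M\bigr)+o(p^n)\qquad(p\to\infty),
$$
where $C'$ depends only on $C,\sigma,k,n,r$. Each cube accounts for $(p/M)^r+o(p^r)$ points $a$. We divide the inequality of (3.2) by $p^N$ and let $p\to\infty$. This yields
$$
\sum_{j\le k}n_j\le M^{-r}\sum_v\bigl(\psi(v)+C'/M\bigr).
$$
Since $\psi$ is bounded on $S_k$ and continuous on the open orthant, the right hand side tends to $\int_{S_k}\psi$ as $M\to\infty$. So we get (3.4.2).

\sect{4. Proof of Theorems (1.5) and (1.6)}

\medskip\noindent
It remains to compare the two integrals of (3.4). For $\rho>0$ we provide the simplex $\Delta_\rho=\{u\in\R^r_{>0}:|u|=\rho\}$ with the uniform probability measure, and denote the expectation by $\mathbf E_\rho$. For $k\in\mathbb Z$ let $\pi_r(k,\rho)$ be the probability of $S_k$, where $S_k$ is empty for $k<0$.

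\num{4.1. Lemma.}
{\it For any bounded convex function $\psi$ on $\Delta_\rho$ we have
$$
\mathbf E_\rho(\psi\,1_{S_k})\le\pi_r(k,\rho)\,\mathbf E_\rho(\psi).
$$}

\pf
We proceed by induction on $r$. The case $r=1$ is trivial, so let $r\ge2$. We first note two facts.

\smallskip\noindent
(a) For any $r\ge1$, the function $\pi_r(k,\rho)$ is nonincreasing in $\rho$.

\noindent
(b) We have $\pi_r(k-1,\rho-1)\le\pi_r(k,\rho)$ for $\rho>1$.

\smallskip\noindent
Here (a) holds because $S_k$ is stable by contraction toward the origin. For (b), let $v(x)$ be the volume of $\{y\in[0,1)^r:|y|=x\}$. On $\Delta_\rho$ the probability that $\sum_l[u_l]=i$ is proportional to $\binom{i+r-1}{r-1}v(\rho-i)$. On $\Delta_{\rho-1}$ the probability that $1+\sum_l[u_l]=i$ is proportional to $\binom{i+r-2}{r-1}v(\rho-i)$. The ratio $i/(i+r-1)$ of the second weight to the first increases with $i$, and this implies (b).

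The coordinate $u_1$ has density $w(x)=(r-1)(\rho-x)^{r-2}/\rho^{r-1}$ on $(0,\rho)$. Given $u_1=x$, the other coordinates are uniform on a simplex, and $S_k$ has probability
$$
\tau(x)=\pi_{r-1}(k-[x],\rho-x).
$$
The conditional expectation $\bar\psi(x)$ of $\psi$ is an average of the functions $\psi(x,(\rho-x)y)$ over $y$ with $|y|=1$. So it is convex. By the inductive hypothesis, $\mathbf E_\rho(\psi1_{S_k})\le\int\bar\psi\,\tau w\,dx$. Writing $\pi=\pi_r(k,\rho)$, we have to show that $\int\bar\psi\,(\pi-\tau)w\,dx\ge0$.

We have $\int(\pi-\tau)w\,dx=0$ by definition. We have also $\int x(\pi-\tau)w\,dx=0$, since $S_k$ is symmetric in the coordinates and their sum is $\rho$. So it is enough to consider the convex functions $(x-a)_+=\max(x-a,0)$, that is, to prove
$$
D_{k,\rho}(a):=\int_0^\rho(x-a)_+\bigl(\pi-\tau(x)\bigr)(\rho-x)^{r-2}dx\ge0\quad\text{for }0\le a\le\rho .
$$
If $\rho>1$ and $a\ge1$, the substitution of $x+1$ for $x$ together with (b) gives
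$$
D_{k,\rho}(a)\ge D_{k-1,\rho-1}(a-1).
\leqno(4.1.1)
$$
Thus we may assume $0\le a\le b:=\min(1,\rho)$. Write $D=D_{k,\rho}$. We know that $D(0)=D'(0)=0$. We have $D(b)\ge0$, by (4.1.1) if $\rho>1$ and trivially otherwise. By (a), $\tau$ is nondecreasing on $(0,b)$. So $D''=(\pi-\tau)(\rho-x)^{r-2}$ is nonnegative on some interval $(0,b')$ and nonpositive on $(b',b)$. Then $D\ge0$ on $[0,b']$ by convexity. On $[b',b]$ it is concave and nonnegative at both ends. This proves the lemma.

\num{4.2.}{\it Proof of} (1.6).
Let $\psi$ be as in (3.3), and put $\gamma=\mathbf E_1(\psi)$. Then $\mathbf E_\rho(\psi)=\gamma\rho^n$. The Lebesgue measure on the orthant is the integral of the probability measures of the $\Delta_\rho$ against $\rho^{r-1}d\rho/(r-1)!$. So (3.4.1) means that
$$
\gamma\le\mu\,\frac{(r-1)!}{(N-1)!}.
$$
Integrating (4.1) over $\rho$ and using (3.4.2), we get
$$
\sum_{j\le k}\dim K_j\le\int_{S_k}\psi(u)\,du\le\gamma\int_{S_k}|u|^n\,du .
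$$
By (2.4) the left hand side is at least the coefficient of $t^k$ in $h_X(t)/(1-t)^{N+1}$. This gives the first form of the assertion, and the second follows from (1.3.2).

\num{4.3.}{\it Proof of} (1.5).
We apply (1.6) to $(X_m,w)$, where all $m\alpha_i$ are integers. By (2.2),
$$
\frac{m\,\tilde\chi_f(t)-\sum_\rho h_\rho}{(1-t)^{N+1}}\preceq m\mu\,\frac{P_{n,r}(t)}{(1-t)^{N+1}} .
$$
Dividing by $m$ and letting $m\to\infty$, we get (1.5.1). Both series converge for $0<t<1$, and there we obtain $\chi_f(t)\le\tilde\chi_f(t)\le\mu P_{n,r}(t)$. For $t=1$ we have equality. The case $t>1$ follows from (1.2.1), since $P_{n,r}$ is palindromic.

Finally, by (1.3) we can write
$$
\frac{A_{j+1}(t)}{(j+1)!}=\prod_{i=1}^j(1-c_i+c_it)\quad\text{with }0<c_i<1,\quad\sum_ic_i=\frac j2 .
$$
For $t>0$ this is at most $((1+t)/2)^j$, by the inequality of the arithmetic and geometric means. Inserting this in (1.3.1) gives the second inequality of (1.5.2).

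\sect{5. Variance of exponents}

\num{5.1. Theorem.}
{\it For any $f$ as in $(1.1)$ we have
$$
V_f:=\frac1\mu\sum_i\Bigl(\alpha_i-\frac n2\Bigr)^2\le\frac n{12}+\frac{nr}{6(n+r-1)} .
$$
The right hand side is the supremum of $V_f$ for fixed $n,r$, and $n/4$ is the supremum for fixed $n$.}

\pf
The functions $e^{-nx/2}\chi_f(e^x)/\mu$ and $e^{-nx/2}P_{n,r}(e^x)$ are even, and take the value $1$ at $x=0$. By (1.5.2) the first is bounded by the second. Comparing the second derivatives at $0$, we see that $V_f$ is at most the variance of the distribution with generating function $P_{n,r}$.

The distribution with generating function $A_{j+1}(t)/(j+1)!$ is that of the number of descents of a random permutation of $j+1$ letters. Its variance is $(j+2)/12$ for $j\ge1$, and $0$ for $j=0$. So the term of (1.3.1) indexed by $(j_1,\dots,j_r)$ has mean $n/2$ and variance
$$
\frac n{12}+\frac16\,\#\{l:j_l\ge1\}.
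$$
For fixed $l$, the proportion of the terms with $j_l\ge1$ is $\binom{N-2}{n-1}/\binom{N-1}n=n/(N-1)$. This gives the inequality. The bound is the supremum by (1.4), and it increases to $n/4$ as $r\to\infty$.

\num{5.2. Corollary.}
{\it For any $f$ as in $(1.1)$ and any $c\ge0$ we have
$$
\#\{i:\alpha_i\le n/2-c\}\le\mu\,e^{-2c^2/n}.
$$}

\pf
For $x\ge0$ the left hand side is at most
$$
e^{-cx}\sum_ie^{x(n/2-\alpha_i)}\le\mu\,e^{-cx}\cosh^n(x/2)\le\mu\,e^{-cx+nx^2/8}
$$
by (1.5.2). Take $x=4c/n$.

\num{5.3.}{\it Remarks.}
(i) The constant term of $P_{n,r}$ is $1/C_{n,r}$, where
$$
C_{n,r}=\binom{N-1}n\frac{N!}{r!\,S(N,r)}
$$
is the constant of Kerner and N\'emethi [14], and $S(N,r)$ is the Stirling number of the second kind. So the constant term of (1.5.1) reads
$$
C_{n,r}\sum_{\alpha_i<1}(1-\alpha_i)\le\mu .
$$
For smooth $X$ the sum is the spectral genus of [9]. In general it is at least the geometric genus $p_g$ of $X$, which is the multiplicity of the exponent $0$. The conjecture of [14] is that $C_{n,r}\,p_g\le\dim H_X$ for $n\ge3$. Our inequality has the additional term $\dim H_f$ on the right, and does not imply it.

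\smallskip\noindent
(ii) The polynomial $P_{n,1}$ is the generating function of the integral part of a sum of $n+1$ independent uniform variables on $[0,1]$. Thus it records the masses of K.~Saito's distribution [20] in $n+1$ variables on the intervals $[i,i+1]$, and $P_{n,r}$ takes its place in codimension $r$. Theorem (1.5) compares weighted sums over the exponents. It does not compare the distribution functions at a single point, which is what the problem of dominating values asks for.

\sect{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item P. Almir\'on and M. Schulze, Limit spectral distribution for non-degenerate hypersurface singularities, arXiv:2012.06360.
\item E. Becerra, L. Katzarkov and E. Lupercio, A counterexample to Hertling's variance conjecture, arXiv:2612.09166.
\item T. Br\'elivet, The Hertling conjecture in dimension 2, arXiv:math/0405489.
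\item D. Buchsbaum and D.S. Rim, A generalized Koszul complex II, Depth and multiplicity, Trans. Amer. Math. Soc. 111 (1964) 197--224.
\item L. Comtet, Advanced Combinatorics, Reidel, Dordrecht, 1974.
\item S.D. Cutkosky, Asymptotic multiplicities of graded families of ideals and linear series, Adv. Math. 264 (2014) 55--113.
\item P. Deligne and L. Illusie, Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham, Invent. Math. 89 (1987) 247--270.
\item W. Ebeling and J. Steenbrink, Spectral pairs for isolated complete intersection singularities, J. Algebraic Geom. 7 (1998) 55--76.
\item D. Eriksson and G. Freixas i Montplet, The spectral genus of an isolated hypersurface singularity and a conjecture relating to the Milnor number, arXiv:2405.03450.
\item R. Friedman and R. Laza, The higher Du Bois and higher rational properties for isolated singularities, J. Algebraic Geom. 33 (2024) 493--520.
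\item G.-M. Greuel, Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten, Math. Ann. 214 (1975) 235--266.
\item C. Hertling, Variance of the spectral numbers, arXiv:math/0007187.
\item F. Hirzebruch, Topological Methods in Algebraic Geometry, Springer, Berlin, 1966.
\item D. Kerner and A. N\'emethi, The `corrected Durfee's inequality' for homogeneous complete intersections, Math. Z. 274 (2013) 1385--1400.
\item Z. Liu, S.S.-T. Yau and M. Zhang, The generalized Yau geometric conjecture in higher dimensions, arXiv:2612.21717.
\item B. Mazur, Frobenius and the Hodge filtration (estimates), Ann. of Math. 98 (1973) 58--95.
\item M. Musta\c t\u a and M. Popa, Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension, Forum Math. Pi 10 (2022) e22.
\item T.K. Petersen, Eulerian Numbers, Birkh\"auser, New York, 2015.
\item D. Rees and R.Y. Sharp, On a theorem of B. Teissier on multiplicities of ideals in local rings, J. London Math. Soc. 18 (1978) 449--463.
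\item K. Saito, The zeroes of characteristic function $\chi_f$ for the exponents of a hypersurface isolated singular point, Adv. Stud. Pure Math. 1 (1983) 195--217.
\item M. Saito, Modules de Hodge polarisables, Publ. RIMS 24 (1988) 849--995.
\item M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990) 221--333.
\item M. Saito, Exponents of an irreducible plane curve singularity, preprint (2000), arXiv:math/0009133.
\item J. Steenbrink, Mixed Hodge structure on the vanishing cohomology, in Real and Complex Singularities (Oslo, 1976), Sijthoff \& Noordhoff, 1977, pp. 525--563.
\item J. Steenbrink, Mixed Hodge structures associated with isolated singularities, Proc. Symp. Pure Math. 40 (1983) Part 2, 513--536.
\item J.-C. Tougeron, Id\'eaux de fonctions diff\'erentiables, Springer, Berlin, 1972.
\item S. Zucker, Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric, Ann. of Math. 109 (1979) 415--476.
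\end{enumerate}

\noindent

\end{document}
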